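\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\begin{document}

\title[Intermediate Growth of the Yoneda Algebra]{Intermediate Growth of the Yoneda Algebra of a Finite-Dimensional Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16E30, 16P90. Secondary: 16E65, 16S37}

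\begin{abstract}
The Yoneda algebra of a commutative or monomial connected graded algebra grows either exponentially or like a polynomial of integer degree. We show that this fails for general Noetherian connected graded algebras. In characteristic zero we exhibit a quadratic algebra $A$ of dimension $64$ with $\dim\Ext^p_A(k,k)=3^{\sqrt p+O(\log p)}$. Examples of intermediate growth exist over every field that is not algebraic over a finite field. We also show that the GK dimensions of the Yoneda algebras of complex quadratic algebras of dimension $512$ are dense in $[9,\infty)$. The examples belong to a family whose Yoneda algebras we compute in terms of walks in an infinite graph.
\end{abstract}

\maketitle

\section{Introduction}

A commutative complete intersection can be recognized from the size of its Yoneda algebra $E(A)=\Ext_A(k,k)$. By theorems of Gulliksen \cite{Gull} and Avramov (see \cite[\S 8]{Av}), the following conditions on a commutative Noetherian connected graded $k$-algebra $A$ are equivalent:
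\begin{enumerate}[(i)]
\item $A$ is a complete intersection;
\item $E(A)$ has finite Gelfand--Kirillov (GK) dimension;
\item $E(A)$ has subexponential growth.
\end{enumerate}
When they hold, $\GKdim E(A)$ is an integer, the codimension of $A$. Brown and Lyle \cite{BL} recently extended Gulliksen's theorem to commutative differential graded algebras.

Conditions (ii) and (iii) make sense without commutativity. Kirkman, Kuzmanovich and Zhang \cite{KKZ} use them to define \emph{complete intersections of growth type} (gci) and \emph{weak complete intersections} (wci), and they use $\GKdim E(A)$, the \emph{gci number}, in place of the codimension. For algebras with finitely many monomial relations, Conner, Kirkman, Kuzmanovich and Moore \cite{CKKM} read off the growth of $E(A)$ from a finite graph. They find that (ii) and (iii) are again equivalent and that a finite gci number is again an integer. Both statements also hold for finite-dimensional Koszul algebras, whose Poincar\'e series are rational.

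This paper shows that neither statement holds in general, even for a finite-dimensional quadratic algebra with the Hilbert series of an exterior algebra. We say $E(A)$ has \emph{intermediate growth} if it satisfies (iii) but not (ii).

\begin{thm}[Theorems \ref{charZero} and \ref{charP}]\label{intro1}
Let $k$ be a field that is not algebraic over a finite field. There is a quadratic $k$-algebra $A$ with Hilbert series $(1+t)^6$ such that $E(A)$ has intermediate growth. If $\operatorname{char}k=0$, one can arrange that
\[
\dim\Ext^p_A(k,k)=3^{\sqrt p+O(\log p)}.
\]
In particular, a Noetherian wci need not be a gci.
\end{thm}

The algebra in characteristic zero is easy to write down. It has generators $a_0,a_1,a_2,b_0,b_1,b_2$. For $y\in k^3$ put $a(y)=\sum y_ia_i$ and $b(y)=\sum y_ib_i$, and let
\[
y'=(y_0,\ y_1,\ y_2-y_0),\qquad y''=(y_0,\ y_1+y_0,\ y_2+2y_1+y_0).
\]
The relations, which span a space of dimension $21$, are
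\begin{equation}\label{presentation}
\begin{aligned}
a(y)a(y')=b(y)a(y'')=b(y)b(y'')&=0 &&\text{for all } y,\\
a(y)b(y')&=0 &&\text{whenever } y_2=y_0.
\end{aligned}
\end{equation}

Our second result concerns Yoneda algebras of finite GK dimension.

\begin{thm}[Theorem \ref{GK}, Corollary \ref{dense}]\label{intro2}
There is a dense subset of $[9,\infty)$, consisting of transcendental numbers, each element of which equals $\GKdim E(A)$ for a quadratic $\C$-algebra $A$ with Hilbert series $(1+t)^9$.
\end{thm}

Both theorems come from one construction. To $r$ automorphisms of a $d$-dimensional vector space $Y$ and a hyperplane in $Y$ we attach an infinite directed graph $\Gamma(Y)$, the \emph{orbit graph}, and a quadratic algebra $A(Y)$. See Construction \ref{mainConst}. The orbit graph does for $A(Y)$ what the finite graphs of \cite{CKKM} and \cite{U} do for monomial algebras.

\begin{thm}[Theorems \ref{formula} and \ref{criterion}]\label{intro3}
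The algebra $A(Y)$ has Hilbert series $(1+t)^{rd}$, and its bigraded Betti numbers are given by an explicit sum over the words that label walks in $\Gamma(Y)$. Its Yoneda algebra grows exponentially if and only if some closed walk in $\Gamma(Y)$ uses two different letters.
\end{thm}

Irregular behavior of Hilbert and Poincar\'e series has a long history. Shearer \cite{Sh} found a finitely presented graded algebra with irrational Hilbert series, Ko\c{c}ak \cite{Ko} a quadratic algebra of intermediate growth, and Anick \cite{An1} a finite-dimensional algebra with irrational Poincar\'e series. The standard way to carry such behavior into a Yoneda algebra uses algebras with $A_3=0$, as in \cite{Lo}. It cannot give Theorem \ref{intro1}: if such an algebra has more than two generators, then its Hilbert series has a zero in the open unit disc, and this forces $E(A)$ to grow exponentially. We know of no earlier Noetherian connected graded algebra whose Yoneda algebra has intermediate growth or non-integer GK dimension.

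We borrow several ideas. Recording the zeros of polynomial and exponential functions in a Hilbert series goes back to Anick \cite{An2} and Fr\"oberg, Gulliksen and L\"ofwall \cite{FGL}. Our example in positive characteristic uses Lech's recurrence \cite{Le}, which Piontkovski \cite{Pi} applied to Hilbert series. Defining quadratic relations by an automorphism of a projective variety is due to Artin, Tate and Van den Bergh \cite{ATV}. The choice of degrees in Section \ref{homological}, which is what makes $A(Y)$ finite-dimensional, was suggested by the algebras of Rogalski and Sierra \cite{RS}.

Our method gives no examples over finite fields, and the Yoneda algebras we obtain are not Noetherian (Remarks \ref{finiteField} and \ref{notNoeth}). In particular, we do not settle whether a Noetherian Yoneda algebra must have finite GK dimension.

\section{The Orbit Graph}\label{graph}

Let $k$ be a field with algebraic closure $\bar k$, and let $A$ be a connected graded $k$-algebra. We write $E^{p,n}(A)=\Ext_A^{p,n}(k,k)$, where $p$ is the cohomological degree and $n$ is the internal degree, and we put $E^p(A)=\bigoplus_nE^{p,n}(A)$. Following \cite[Definition 1.1]{KKZ}, we set
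\[
\GKdim E(A)=\limsup_{N\to\infty}\ \log_N\sum_{p\le N}\dim E^p(A).
\]
We say $E(A)$ has \emph{exponential growth} if $\limsup_p(\dim E^p(A))^{1/p}>1$, and \emph{subexponential growth} otherwise. The notation $F\asymp G$ means that $F/G$ eventually lies between two positive constants.

Let $\Sigma$ be a totally ordered set of $r\ge2$ \emph{letters}. An \emph{ascent} of a word $w=u_1\cdots u_n$ is an index $t$ with $1\le t<n$ and $u_t<u_{t+1}$. We denote the length of $w$ by $|w|$ and its number of ascents by $m(w)$. A \emph{run} is a word with no ascents. Cutting $w$ at its ascents expresses it as a product of $m(w)+1$ runs.

\begin{defn}
A \emph{datum} on $\Sigma$ consists of a vector space $Y$ of finite dimension $d$, a linear automorphism $y\mapsto y\cdot u$ of $Y$ for each $u\in\Sigma$, and a nonzero linear form $f$ on $Y$. We require that no letter map $\ker f$ to itself. We denote the datum by $Y$.
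\end{defn}

Words act on $Y$ from the right. For $w=u_1\cdots u_n$ define
\[
Y_w=\{y\in Y : f(y\cdot u_1\cdots u_t)=0\text{ for every ascent $t$ of $w$}\}.
\]
This subspace is cut out by $m(w)$ linear equations. We call $w$ \emph{admissible} if $Y_w\ne0$, and we call
\[
e(w)=m(w)-\codim Y_w
\]
the \emph{excess} of $w$. Ascents of a subword are ascents of the whole word, so
\begin{equation}\label{subword}
Y_{zxz'}\cdot z\subseteq Y_x\qquad\text{for all words } z,x,z'.
\end{equation}

\begin{const}\label{mainConst}
The \emph{orbit graph} $\Gamma(Y)$ has a vertex $(y,u)$ for each point $y$ of the projective space $\mathbb P(Y\otimes\bar k)$ and each $u\in\Sigma$. It has an edge
\[
(y,u)\longrightarrow(y\cdot u,\,v)
\]
if $u\ge v$, or if $u<v$ and $f(y\cdot u)=0$.

The algebra $A(Y)$ is generated in degree $1$ by $r$ copies of $Y$, one for each letter. We write $u(y)$ for the vector $y$ in the copy indexed by $u$. The defining relations are
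\[
u(y)\,v(y\cdot u)=0\qquad(u,v\in\Sigma,\ y\in Y_{uv}).
\]
\end{const}

The \emph{label} of a walk is the word formed by the letters of its vertices. There is a walk with label $w$ starting at the point $y$ exactly when $y$ lies in $Y_w\otimes\bar k$. Hence a nonempty word is admissible if and only if it labels a walk.

Most of our data arise as follows. Let $Y$ be a finite-dimensional, translation-invariant space of $k$-valued functions on $\Z$ or $\Z^2$. Let each letter act by a translation, and let $f$ be evaluation at the origin. A word $w$ then traces a lattice path starting at the origin, and $Y_w$ consists of the functions that vanish at all the points where this path has an ascent.

\begin{ex}\label{parabola}
Suppose $\operatorname{char}k=0$ and $\Sigma=\{a<b\}$. Let $Y$ be the space of functions
\[
y(i,j)=y_0(j^2-i)+2y_1j+y_2\qquad (y_0,y_1,y_2\in k),
\]
with $(y\cdot a)(i,j)=y(i+1,j)$ and $(y\cdot b)(i,j)=y(i,j+1)$. In the notation of the Introduction, $y\cdot a=y'$, $y\cdot b=y''$ and $f(y)=y_2$. Thus $A(Y)$ is the algebra \eqref{presentation}.
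\end{ex}

\section{Homological Structure}\label{homological}

In this section we compute the Hilbert series and the Betti numbers of $A(Y)$.

\begin{thm}\label{formula}
For every datum $Y$, the algebra $A=A(Y)$ has Hilbert series $(1+t)^{rd}$, and
\begin{equation}\label{betti}
\dim E^{p,n}(A)=\sum_{|w|=n}\binom{e(w)}{n-p}\dim\Sym^p(Y_w^*).
\end{equation}
\end{thm}

We first construct a differential graded (dg) algebra $D$ whose cohomology has the dimensions in \eqref{betti}. We then show that $H(D)$ is the Yoneda algebra of a finite-dimensional algebra, and finally we identify that algebra with $A(Y)$.

Let $U=Y^*$ and $S=\Sym U$. For a word $w$, let $\sigma_w$ be the graded automorphism of $S$ given by $(\sigma_w\xi)(y)=\xi(y\cdot w)$ for $\xi\in U$. Then $\sigma_{ww'}=\sigma_w\sigma_{w'}$.

A \emph{block} is a nonempty strictly increasing word. Let $V$ be the vector space with one basis element $[v]$ for each block $v$. Let $R$ be the algebra generated by $S$ and $V$ subject to
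\[
[v]\,s=\sigma_v(s)\,[v]\qquad(s\in S).
\]
This is a skew monoid algebra, so it is a free left $S$-module on the products $[v_1]\cdots[v_p]$. We give $s[v_1]\cdots[v_p]$ cohomological degree $p$, and we say it \emph{belongs to} the word $v_1\cdots v_p$. Its internal degree is the length of this word. Define
\[
\delta(S)=0,\qquad \delta[v]=\sum_{v=v'v''}[v']\,f\,[v''],
\]
where the sum runs over the factorizations of $v$ into two blocks. Since $(\delta[v])s=\sigma_v(s)\delta[v]$, these formulas extend to a derivation of $R$ of cohomological degree $1$, with the usual sign rule. Each term $[v']f[v'']f[v''']$ occurs twice in $\delta^2[v]$, with opposite signs, so $\delta^2=0$.

The map $\delta$ raises both the degree in $S$ and the number of blocks by one. Therefore
\[
D=\bigoplus_{p\ge0}S_pV^p
\]
is a dg subalgebra of $R$. It is graded by words, it is finite-dimensional in each internal degree, and it equals $k$ in internal degree $0$. A block has at most $r$ letters, so
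\begin{equation}\label{range}
D^{p,n}=0\quad\text{unless}\quad p\le n\le rp.
\end{equation}

\begin{lemma}\label{cohomologyD}
Let $w$ be a word of length $n$. The part of $H^p(D)$ belonging to $w$ is isomorphic to $\Sym^p(Y_w^*)\otimes\Lambda^{n-p}(k^{e(w)})$.
\end{lemma}

\begin{proof}
This is clear for the empty word, so let $w=u_1\cdots u_n$ with $n\ge1$. A factorization of $w$ into blocks must cut $w$ at every position that is not an ascent. Hence these factorizations correspond to the subsets $I$ of the set of ascents, where $I$ lists the positions left uncut. Let $x_I\in V^{n-|I|}$ be the corresponding product of blocks. The part of $D$ belonging to $w$ is $\bigoplus_IS_{n-|I|}\,x_I$.

For an ascent $t$ put $f_t=(-1)^{t-1}\sigma_{u_1\cdots u_t}(f)$. If $t\in I$ and $\nu(t)$ is the number of elements of $I$ less than $t$, then $t-1-\nu(t)$ blocks precede the block containing $u_t$. Thus
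\[
\delta x_I=\sum_{t\in I}(-1)^{\nu(t)}f_t\,x_{I\setminus\{t\}}.
\]
So our complex is the strand of degree $n$ in the Koszul complex over $S$ on the linear forms $f_t$.

These forms span the annihilator of $Y_w$. After an invertible linear change of the sequence $(f_t)$, it consists of a basis of this annihilator followed by $e(w)$ zeros. The $l$-th Koszul homology is therefore $\Sym(Y_w^*)\otimes\Lambda^l(k^{e(w)})$. Its part of degree $n$ is $\Sym^{n-l}(Y_w^*)\otimes\Lambda^l(k^{e(w)})$, and this lies in cohomological degree $p=n-l$.
\end{proof}

Let $D^\natural$ denote the algebra $D$ with its differential forgotten.

\begin{lemma}\label{torD}
We have $\Tor_j^{D^\natural}(k,k)\cong\Lambda^jU\otimes V^j$, where the two gradings come from the factor $V^j$. In particular, $\Tor_j^{D^\natural}(k,k)$ lies in cohomological degree $j$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $M_j=\bigoplus_{p\ge j}S_{p-j}V^p$. This is a right $D^\natural$-submodule of $R$, and $M_0=D^\natural$. Because every $\sigma_w$ is an automorphism, multiplication $V^j\otimes D^\natural\to M_j$ is bijective. Hence $M_j$ is free on $V^j$.

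Left multiplication by $U$ maps $M_j$ into $M_{j-1}$. The Koszul differential therefore gives a complex of right $D^\natural$-modules
\[
0\to\Lambda^dU\otimes M_d\to\cdots\to U\otimes M_1\to M_0\to k\to0.
\]
As a complex of vector spaces it is a direct sum indexed by the products $[v_1]\cdots[v_p]$. The summand of such a product has terms $\Lambda^jU\otimes S_{p-j}$, and it is the strand of degree $p$ in the augmented Koszul resolution of $k$ over $S$. Thus the complex is exact. Its $j$-th term is generated in cohomological degree $j$, so it is a minimal free resolution.
\end{proof}

The next proof uses the reduced bar and cobar constructions $B$ and $\Omega$, for which we refer to \cite[Chapter 2]{LV}. We need two standard facts. First, the natural map $\Omega BD\to D$ is a quasi-isomorphism. Second, if $C$ is a finite-dimensional connected graded coalgebra, then $\Omega C$ is the dual of the reduced bar complex of the algebra $C^*$, so its cohomology is $E(C^*)$.

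\begin{prop}\label{realize}
There is a connected graded algebra $A'$ with Hilbert series $(1+t)^{rd}$ such that $E^{p,n}(A')\cong H^{p,n}(D)$ for all $p$ and $n$.
\end{prop}

\begin{proof}
We have $BD=\bigoplus_{j\ge0}(D_+)^{\otimes j}$, where a tensor whose factors have cohomological degrees $p_1,\dots,p_j$ is placed in degree $p_1+\cdots+p_j-j$. Every $p_i$ is at least $1$, so $BD$ vanishes in negative degrees.

The differential of $BD$ has two parts. The part induced by multiplication preserves $p_1+\cdots+p_j$, and the part induced by $\delta$ raises it. Filter $BD$ by this sum. The filtration is finite in each internal degree, and the associated graded complex is the bar complex of $D^\natural$. By Lemma \ref{torD}, the cohomology of the latter lies entirely in degree $0$. It follows that $H^i(BD)=0$ for $i\ne0$. The space $V$ has Hilbert series $(1+t)^r-1$ in the internal grading, so $C=H^0(BD)$ has Hilbert series
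\[
\sum_{j=0}^d\binom dj\bigl((1+t)^r-1\bigr)^j=(1+t)^{rd}.
\]

As there are no negative degrees, $C$ is the space of $0$-cocycles in $BD$. By the K\"unneth formula, $C\otimes C$ is the space of $0$-cocycles in $BD\otimes BD$. The coproduct is a chain map, so $C$ is a subcoalgebra, and $C\to BD$ is a quasi-isomorphism of dg coalgebras.

Now filter $\Omega C$ and $\Omega BD$ by the number of cobar factors. These filtrations are finite in each internal degree, and $\Omega C\to\Omega BD$ is a quasi-isomorphism on the associated graded complexes. Hence the composite $\Omega C\to\Omega BD\to D$ is a quasi-isomorphism. We take $A'=C^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Lemma \ref{cohomologyD} and Proposition \ref{realize}, the theorem holds with $A'$ in place of $A(Y)$. It remains to prove $A'\cong A(Y)$.

We first check that $A'$ is quadratic. Let $w=u_1\cdots u_n$. If $m(w)=0$, then $e(w)=0$. Otherwise $\codim Y_w\ge1$, so $e(w)\le m(w)-1\le n-2$. If $n\ge3$ and $m(w)=n-1$, then the forms $\sigma_{u_1}(f)$ and $\sigma_{u_1}\sigma_{u_2}(f)$ vanish on $Y_w$. They are linearly independent because $u_2$ does not preserve $\ker f$, so $e(w)\le n-3$. Altogether, $e(w)<n-1$ when $n\ge2$, and $e(w)<n-2$ when $n\ge3$. By \eqref{betti}, $E^1(A')=E^{1,1}(A')$ and $E^2(A')=E^{2,2}(A')$. This means that $A'$ is generated in degree $1$ and has quadratic relations.

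Next, $C_1=D^{1,1}=\bigoplus_{u\in\Sigma}U[u]$, so $A'_1=A(Y)_1$. The space $C_2$ consists of the cocycles in $(C_1\otimes C_1)\oplus D^{1,2}$, and the reduced coproduct is the projection to $C_1\otimes C_1$. Its image is the set of tensors whose product in $D$ is a coboundary. Therefore the relations of $A'$ form the annihilator of the kernel of the multiplication map $C_1\otimes C_1\to H^{2,2}(D)$.

This map sends $\xi[u]\otimes\eta[v]$ to the quadratic form $y\mapsto\xi(y)\eta(y\cdot u)$ in the summand $\Sym^2(Y_{uv}^*)$. A quadratic form is zero if and only if all of its values are zero. The annihilator of the kernel is thus spanned by the tensors $u(y)\otimes v(y\cdot u)$ with $y\in Y_{uv}$, which are the relations of $A(Y)$.
\end{proof}

For counting it is convenient to use the internal degree. Put $\beta_n=\sum_p\dim E^{p,n}(A(Y))$.

\begin{cor}\label{count}
Let $A=A(Y)$.
\begin{enumerate}
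\item For all $N$ we have $\sum_{n\le N}\beta_n\le\sum_{p\le N}\dim E^p(A)\le\sum_{n\le rN}\beta_n$.
\item Only admissible words contribute to \eqref{betti}.
\item An admissible word $w$ of length $n$ contributes at least $2^{e(w)}$ and at most $(n+1)^{\dim Y_w-1}\,2^{e(w)}$ to $\beta_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (1) follows from \eqref{range}. If $Y_w=0$, then $w$ is nonempty and $e(w)<|w|$, so only terms with $p>0$ could contribute, and these vanish. This proves (2). For (3), sum \eqref{betti} over $p$.
\end{proof}

\section{A Criterion for Exponential Growth}

For a monomial algebra, $E(A)$ grows exponentially exactly when two circuits of a certain finite graph meet \cite[\S2]{CKKM}. There is a similar criterion for the orbit graph.

\begin{thm}\label{criterion}
The algebra $E(A(Y))$ has exponential growth if and only if some closed walk in $\Gamma(Y)$ uses two different letters.
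\end{thm}

\begin{proof}
A closed walk that uses two different letters contains an ascent. Traversing it $h$ times gives an admissible word of length $O(h)$ and excess at least $h-d$. The growth is then exponential by Corollary \ref{count}.

Conversely, suppose there is no such closed walk. For $0\le c<d$ let $\mu_c(n)$ be the largest number of ascents in a word $w$ of length $n$ with $\codim Y_w\le c$. We prove $\mu_c(n)=o(n)$ by induction on $c$. Clearly $\mu_0(n)=0$.

Let $c\ge1$ and $\epsilon>0$. Choose $L$ with $\mu_{c-1}(L)+1\le\epsilon L$. Given $w$ of length $n$ with $\codim Y_w\le c$, cut it into consecutive pieces of length $L$ and a shorter remainder. By \eqref{subword}, every piece $x$ has $\codim Y_x\le c$. Call $x$ \emph{full} if equality holds.

We claim that no word occurs twice as a full piece. Suppose $w=zxz'xz''$ with $x$ full, and put $g=xz'$. Comparing dimensions in \eqref{subword} gives
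\[
Y_w\cdot z=Y_x=Y_w\cdot zg.
\]
Hence $Y_x\cdot g=Y_x$. Another use of \eqref{subword} gives $Y_x=Y_w\cdot z\subseteq Y_{gx}$. Since $c<d$, the space $Y_x\otimes\bar k$ is nonzero, so it contains an eigenvector $y$ of $g$. There is a walk with label $gx$ starting at $y$. The words $g$ and $x$ begin with the same letter, so this walk returns to its first vertex after $|g|$ steps. Since $c\ge1$, the prefix $x$ of $g$ has an ascent. We have found a closed walk that uses two different letters, and this contradiction proves the claim.

There are therefore at most $r^L$ full pieces. Every other piece accounts for at most $\mu_{c-1}(L)+1$ ascents of $w$, including a possible ascent at its right end. Thus $m(w)\le\epsilon n+(r^L+1)L$, and the induction is complete.

Put $\mu=\mu_{d-1}(n)=o(n)$. An admissible word of length $n$ is a product of $\mu+1$ runs, some possibly empty. It is therefore determined by $r(\mu+1)$ nonnegative exponents with sum $n$. By Corollary \ref{count},
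\[
\beta_n\le\binom{n+r(\mu+1)}{r(\mu+1)}(n+1)^{d-1}2^{\mu}=\exp(o(n)),
\]
and the growth is subexponential.
\end{proof}

\begin{rmk}\label{finiteField}
Suppose $k$ is algebraic over a finite field. Then any two letters $a<b$ act with finite order, say dividing $s$. The definition of a datum forces $\ker f\ne0$, and reading $b^sa^s$ from any point of $\ker f$ gives a closed walk. So over such a field $E(A(Y))$ always grows exponentially.
\end{rmk}

\section{Intermediate Growth}

Because $\Gamma(Y)$ is infinite, a walk can have arbitrarily many ascents without closing up. This is the source of intermediate growth.

\begin{thm}\label{charZero}
Suppose $\operatorname{char}k=0$, and let $A$ be the algebra \eqref{presentation}. Then $A$ has Hilbert series $(1+t)^6$, and there are constants $c_1,c_2>0$ such that
\[
c_1\,3^{\sqrt p}\le\dim E^p(A)\le c_2\,p^6\,3^{\sqrt p}
\]
for all sufficiently large $p$.
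\end{thm}

\begin{proof}
We use the datum of Example \ref{parabola}. Here $r=2$ and $d=3$, so Theorem \ref{formula} gives the Hilbert series.

Let $w$ be a word of length $n$, and let $(i_1,j_1),\dots,(i_m,j_m)$ be the points of its lattice path at which an $a$ is followed by a $b$. We call them the \emph{corners} of $w$. Both $i_h$ and $j_h$ increase strictly with $h$, and $w$ is determined by its corners and the endpoint of its path.

Suppose $m\ge2$. A nonzero function in $Y$ with $y_0=0$ cannot vanish at two corners. Hence $w$ is admissible if and only if its corners lie on a parabola
\[
i=j^2+\gamma j+\gamma'.
\]
In that case $Y_w$ is a line and $e(w)=m-2$. The coefficients $\gamma,\gamma'$ are rational and are determined by the first two corners.

For the upper bound, let $w$ be admissible and $3\le h\le m$. Then
\[
\frac{i_h-i_2}{j_h-j_2}=j_h+j_2+\gamma=\frac{i_2-i_1}{j_2-j_1}+j_h-j_1>j_h-j_2,
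\]
so $(j_h-j_2)^2<n$. There are at most $(n+1)^5$ choices for the first two corners and the endpoint. Once these are fixed, $w$ is determined by the subset $\{j_h-j_2:h\ge3\}$ of $\{1,\dots,\lfloor\sqrt n\rfloor\}$, which has $e(w)$ elements. By Corollary \ref{count} and the binomial theorem, the words with $m\ge2$ contribute at most $(n+1)^53^{\sqrt n}$ to $\beta_n$. There are $O(n^3)$ words with $m\le1$, and each has excess $0$ and contributes $O(n^2)$. Thus $\beta_n=O(n^53^{\sqrt n})$.

We have also shown that $e(w)\le\sqrt n$ for every admissible $w$. So $E^{p,n}(A)\ne0$ implies $0\le n-p\le\sqrt n$, and hence $\sqrt n\le\sqrt p+1$. For given $p$ there are $O(\sqrt p)$ such $n$, and the upper bound follows.

For the lower bound put $J=\lfloor\sqrt p\rfloor-1$, so that $J^2+J<p$. Let $Z\subseteq\{1,\dots,J\}$ have at least two elements, and let $n\ge p$. There is a word of length $n$ whose corners are the points $(j^2,j)$ with $j\in Z$ and which has only $b$'s after its last corner. It is admissible, and it contributes $\binom{|Z|-2}{n-p}$ to $\dim E^{p,n}(A)$. Summing over $n$ and $Z$, we obtain
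\[
\dim E^p(A)\ge\sum_{|Z|\ge2}2^{|Z|-2}=\frac{3^J-2J-1}4.\qedhere
\]
\end{proof}

In positive characteristic we replace the parabola by the zero set of a linear recurrence.

\begin{thm}\label{charP}
Suppose $k$ has characteristic $\ell>0$ and contains an element $\tau$ that is transcendental over $\mathbb F_\ell$. Let $Y$ be the span of the functions $1,\ \tau^i,\ (1+\tau)^i$ of $i\in\Z$, and let both letters of $\Sigma=\{a<b\}$ act as translation by $1$. Then $A=A(Y)$ has Hilbert series $(1+t)^6$, and $E(A)$ has intermediate growth.
\end{thm}

\begin{proof}
Evaluations at $0$ and $1$ are linearly independent on $Y$, so $Y$ is a datum, and Theorem \ref{formula} gives the Hilbert series.

A word of length $s>0$ acts with the distinct eigenvalues $1,\tau^s,(1+\tau)^s$. Its eigenvectors are therefore multiples of the three given functions, and these have no zeros. So no closed walk contains an ascent, and the growth is subexponential by Theorem \ref{criterion}.

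On the other hand, the function $1+\tau^i-(1+\tau)^i$ vanishes whenever $i$ is a power of $\ell$. Let $\ell^s<p\le\ell^{s+1}$ with $s\ge3$. Every word of length $p$ whose ascents are exactly $\ell^2,\ell^3,\dots,\ell^s$ is admissible. Between the ascents $\ell^h$ and $\ell^{h+1}$ we may place any run of the correct length that begins with $b$ and ends with $a$. There are $\ell^{h+1}-\ell^h-1\ge\ell^{h-1}$ such runs. Hence
\[
\dim E^{p,p}(A)\ge\ell^{(s-1)(s-2)/2},
\]
which grows faster than any power of $p$.
\end{proof}

\begin{rmk}
The subalgebra of $E(A)$ generated by $E^1(A)$ is $\bigoplus_pE^{p,p}(A)$; see \cite{Lo}. It has intermediate growth in both theorems. For Theorem \ref{charZero}, taking $n=p$ in the last step of the proof gives $\dim E^{p,p}(A)\ge2^J-J-1$. Thus $\GKdim E(A)$ is also infinite if one defines it as a supremum over finitely generated subalgebras.
\end{rmk}

\section{The Gelfand--Kirillov Dimension}

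If the ascents of an admissible word are spaced like a geometric progression, then the excess is logarithmic in the length. We use this to produce polynomial growth of non-integer degree. In this section $k=\C$.

Fix a prime $q$ and an integer $T\ge1$, and let $\lambda=q^{1/T}$ be the positive real root. Let $Y$ be the span of the functions $1,\ i,\ \lambda^j$ of $(i,j)\in\Z^2$. Take $\Sigma=\{a<b<c\}$. Let $a$ act as translation by $(1,0)$, and let both $b$ and $c$ act as translation by $(1,1)$. Evaluations at two points with different first coordinates are linearly independent on $Y$, so this is a datum. Put
\[
A_{q,T}=A(Y),\qquad z_T=T+2+\sqrt{(T+2)^2-3},\qquad\theta=\log_qz_T.
\]
By Theorem \ref{formula}, $A_{q,T}$ has Hilbert series $(1+t)^9$.

Write a word as the product $w=w_0w_1\cdots w_m$ of its runs, and let $(i_h,j_h)$ be the point of its path between $w_{h-1}$ and $w_h$. Thus $i_h$ is the length of $w_0\cdots w_{h-1}$, and $j_h$ is the number of its letters different from $a$. The letter following an ascent is never $a$, so both coordinates increase strictly with $h$.

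If $m\le2$, then $\dim Y_w=3-m$ and $e(w)=0$. If $m\ge3$, then $w$ is admissible if and only if the points $(i_h,\lambda^{j_h})$ are collinear, that is,
\begin{equation}\label{collinear}
\frac{i_h-i_1}{i_2-i_1}=\frac{\lambda^{j_h-j_1}-1}{\lambda^{j_2-j_1}-1}\qquad(3\le h\le m).
\end{equation}
In that case $Y_w$ is a line, and $w$ contributes exactly $2^{m-2}$ to $\beta_{|w|}$.

\begin{lemma}\label{divisible}
If $w$ is admissible and $m\ge3$, then $T$ divides $j_h-j_1$ for all $h$.
\end{lemma}

\begin{proof}
Let $s=j_2-j_1$ and $s'=j_h-j_1$ with $h\ge3$. By \eqref{collinear}, $\lambda^{s'}-1=\rho(\lambda^s-1)$ for a rational number $\rho>1$. The numbers $1,\lambda,\dots,\lambda^{T-1}$ form a basis of $\Q(\lambda)$ over $\Q$. If $T$ divides neither $s$ nor $s'$, then comparing the coefficients of $1$ gives $\rho=1$, which is false. If $T$ divides exactly one of them, then exactly one side of the equation is rational. So $T$ divides both.
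\end{proof}

\begin{lemma}\label{weights}
Let $\omega_g$ be the sum of the products $\prod_h2(Tg_h+1)$ over all finite sequences $(g_h)$ of positive integers with sum $g$. Then $\omega_g\asymp z_T^g$.
\end{lemma}

\begin{proof}
We have
\[
\sum_{g\ge0}\omega_gx^g=\Bigl(1-2\sum_{g\ge1}(Tg+1)x^g\Bigr)^{-1}=\frac{(1-x)^2}{1-(2T+4)x+3x^2}.
\]
The poles are $1/z_T$ and $z_T/3$. Both are simple, and the first is the smaller.
\end{proof}

\begin{thm}\label{GK}
If $\theta>3$, then $\sum_{p\le N}\dim E^p(A_{q,T})\asymp N^{6+\theta}$. In particular,
\[
\GKdim E(A_{q,T})=6+\log_qz_T.
\]
\end{thm}

\begin{proof}
By Corollary \ref{count}(1) it suffices to prove $\sum_{n\le N}\beta_n\asymp N^{6+\theta}$. There are $\binom{L+2}2$ runs of length $L$, and hence $O(N^3)$ runs of length at most $N$. The words with $m\le2$ therefore contribute $O(N^{3(m+1)}N^{2-m})=O(N^9)$.

Let $w$ be admissible with $m\ge3$ and $|w|\le N$. By Lemma \ref{divisible} we can write $j_{h+1}-j_h=Tg_h$ with positive integers $g_1,\dots,g_{m-1}$. Put $L=|w_1|$ and $g=g_2+\cdots+g_{m-1}$. Then \eqref{collinear} gives
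\[
N\ge i_m-i_1=L\,\frac{q^{g_1+g}-1}{q^{g_1}-1}\ge Lq^g.
\]
Also by \eqref{collinear}, the run $w_1$ and the sequence $g_2,\dots,g_{m-1}$ determine the lengths of $w_2,\dots,w_{m-1}$. There are at most $Tg_h+1$ runs of a given length with exactly $Tg_h$ letters different from $a$. Allowing $O(N^6)$ choices for $w_0$ and $w_m$, we find that the words with $m\ge3$ contribute at most a constant multiple of
\[
N^6\sum_{L\ge1}L^2\sum_{q^g\le N/L}\omega_g=O\Bigl(N^6\sum_{L\ge1}L^2(N/L)^\theta\Bigr)=O(N^{6+\theta}).
\]
Here we used Lemma \ref{weights} and the hypothesis $\theta>3$.

For the lower bound, let $N$ be large and let $g$ be maximal with $(T+1)q^{g+1}\le N/3$. Put $g_1=1$, and let $g_2,\dots,g_{m-1}$ be any sequence of positive integers with sum $g$. Write $G_h=g_1+\cdots+g_h$ and $G_0=0$. For $1\le h<m$ choose a run $w_h$ of length
\[
(T+1)(q^{G_h}-q^{G_{h-1}})
\]
with exactly $Tg_h$ letters different from $a$. This length exceeds $Tg_h$. So there are $Tg_h+1$ choices, each beginning with $b$ or $c$ and ending with $a$. The total length of $w_1\cdots w_{m-1}$ is at most $N/3$.

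Finally, choose runs $w_0$ and $w_m$ of length at most $N/3$ such that $w_0$ ends with $a$ and $w_m$ begins with $b$ or $c$. The number of such pairs is $\asymp N^6$. The runs of $w=w_0\cdots w_m$ are exactly the $w_h$, so different choices give different words. Since
\[
i_{h+1}-i_1=(T+1)(q^{G_h}-1)\quad\text{and}\quad\lambda^{j_{h+1}-j_1}=q^{G_h},
\]
condition \eqref{collinear} holds, and $w$ is admissible. These words contribute $\asymp N^6\omega_g\asymp N^{6+\theta}$.
\end{proof}

For instance, $\GKdim E(A_{2,3})=6+\log_2(5+\sqrt{22})=9.27\ldots$

\begin{cor}\label{dense}
The GK dimensions in Theorem \ref{GK} are transcendental, and they form a dense subset of $[9,\infty)$.
\end{cor}

\begin{proof}
The sequence $z_T$ increases to infinity, with $z_1<2^3$ and $z_{T+1}<2z_T$. So for fixed $q$, the numbers $\log_qz_T$ start below $3$ and tend to infinity in steps smaller than $\log_q2$. Density follows on letting $q\to\infty$.

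The number $z_T$ is a quadratic irrational whose conjugate $3/z_T$ lies in $(0,1)$. Hence no positive power of $z_T$ is rational, and $\log_qz_T$ is irrational. It is transcendental by the Gelfond--Schneider theorem.
\end{proof}

\section{Examples}

In the following examples $\operatorname{char}k=0$ and $\Sigma=\{a<b\}$. The first shows that the family containing the algebra \eqref{presentation} also contains Koszul algebras with the same Hilbert series.

\begin{ex}
Let $Y$ be the span of the functions $1,2^i,3^i$ on $\Z$, and let both letters act as translation by $1$. A nonzero real combination of these functions has at most two zeros. So evaluations at any three distinct integers are linearly independent over $\Q$, and hence over $k$. Every admissible word therefore has excess $0$. By Theorem \ref{formula}, $A(Y)$ is Koszul, and its Yoneda algebra has Hilbert series $(1-t)^{-6}$.
\end{ex}

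There are infinitely many types of intermediate growth.

\begin{ex}
Fix $s\ge2$. Let $Y$ be the span of $1,j,\dots,j^{s-1}$ and $j^s-i$, with the letters acting as in Example \ref{parabola}. Then $\dim A(Y)=4^{s+1}$, and we claim that
\[
\log\dim E^p(A(Y))\asymp p^{1/s}.
\]
The lower bound is proved as in Theorem \ref{charZero}, using the corners $(j^s,j)$.

For the upper bound, the words of length $n$ with fewer than $s$ corners contribute only $n^{O(1)}$ to $\beta_n$. The corners of any other admissible word lie on a curve $i=P(j)$, where $P\in\Q[j]$ is monic of degree $s$ and is determined by the first $s$ corners. Suppose this curve has more than $sM$ lattice points with $0\le i\le n$. Then we can select $s+1$ of them, say $(i_h,j_h)$, whose second coordinates differ pairwise by at least $M$. Lagrange interpolation gives
\[
1=\sum_h\frac{i_h}{\prod_{l\ne h}(j_h-j_l)}\le\frac{(s+1)n}{M^s}.
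\]
So each of the $n^{O(1)}$ possible curves has $O(n^{1/s})$ available corners. Hence $\log\beta_n=O(n^{1/s})$, and Corollary \ref{count}(1) proves the claim.
\end{ex}

For a monomial algebra the Poincar\'e series is rational \cite{CKKM}, so an exponential growth rate is always algebraic. In our family this already fails in dimension $16$.

\begin{ex}
Let $Y=k^2$ with
\[
y\cdot a=(y_0,\,y_1-y_0),\qquad y\cdot b=(y_0,\,2y_1),\qquad f(y)=y_1-y_0.
\]
A word with $m\ge1$ ascents is admissible if and only if each run $b^ja^i$ lying between two ascents preserves the line $\ker f$. This happens exactly when $i=2^j-1$. For such a word $Y_w$ is a line and $e(w)=m-1$. Theorem \ref{formula} now gives
\[
\sum_p\dim E^p(A(Y))\,t^p=\frac{1+t}{(1-t)^3}+\frac{t^2}{(1-t)^4}\cdot\frac1{1-(1+t)\sum_{j\ge1}t^{2^j+j-2}}.
\]
The radius of convergence is the number $\rho\in(0,1)$ at which the last denominator vanishes.

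Suppose $\rho$ is algebraic, and let $F(x)=\sum_{j\ge0}\rho^jx^{2^j}$. This lacunary series is a transcendental function with algebraic coefficients in $\Q(\rho)$, and it satisfies $F(x)=x+\rho F(x^2)$. By Mahler's theorem \cite[Theorem 1.2]{Ni}, such a function takes transcendental values at all nonzero algebraic points of the open unit disc. But $F(\rho)=\rho+\rho^2/(1+\rho)$. Hence the growth rate $1/\rho$ is transcendental.
\end{ex}

\begin{rmk}\label{notNoeth}
For any datum, $A(Y)$ and its Yoneda algebra are graded by words, and the isomorphisms of Section \ref{homological} respect this grading. If $a<b$, then the words $b^ja$ and $ba^j$ are admissible. No word $b^ja$ is a prefix of another, and no word $ba^j$ is a suffix of another. The corresponding components therefore generate infinite direct sums of one-sided ideals, and $E(A(Y))$ is neither left nor right Noetherian. A Noetherian Yoneda algebra has subexponential growth by \cite{SZ}. Theorem \ref{intro1} shows that this fact alone cannot imply that its GK dimension is finite, even when $A$ is finite-dimensional.
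\end{rmk}

\end{document}
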